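# The refined local Donaldson–Thomas theory of orbifold curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the K-theoretic Donaldson–Thomas and stable pair partition functions of the total space of two line bundles on an orbifold curve, in every genus and degree. This extends Monavari's solution for ordinary curves. The stable pair series is an explicit finite sum over the solutions of a system of Bethe equations. In the Calabi–Yau case we also compute the motivic series. We deduce the conjecture of Chuang–Diaconescu–Donagi–Pantev, which identifies it with the generating function of Hausel–Letellier–Rodriguez-Villegas. Finally, we determine which Gorenstein local orbifold curves satisfy the DT/PT product formula.

## 1. Introduction

### 1.1. Overview

Monavari [Mo2] expressed the K-theoretic Donaldson–Thomas (DT) and Pandharipande–Thomas (PT) series of a local curve through three universal series. He proposed an extension to orbifold curves as an approach to the main conjecture of Chuang–Diaconescu–Donagi–Pantev [CDDP, (1.5)]. That conjecture predicts that each orbifold point contributes a modified Macdonald polynomial. We prove:

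- a formula for both theories on all local orbifold curves, with no condition on the line bundles (Theorem 1.1);
- a closed form for the PT series, free of vertex limits (Theorem 1.2);
- formulas for the motivic series and the refined limit, which give the conjecture of [CDDP] in every genus and for any number of points (Theorem 1.3, Corollary 1.4);
- a necessary and sufficient condition for the DT/PT correspondence in the Gorenstein case (Theorem 1.5).

### 1.2. Refined Donaldson–Thomas theory

Let $\mathcal C$ be a smooth connected proper complex Deligne–Mumford curve with trivial generic stabiliser. Let $\rho:\mathcal C\to C$ be its coarse space, of genus $g$, and $\Sigma\subset C$ the set of orbifold points. For $p\in\Sigma$ write $\rho^*p=s_p\mathfrak p$ with $\mathfrak p$ reduced. Let $X=\operatorname{Tot}_{\mathcal C}(L_1\oplus L_2)$, where
$$L_i=\rho^*\bar L_i\Big(\sum_p\epsilon_{p,i}\,\mathfrak p\Big),\qquad 0\le\epsilon_{p,i}<s_p,\qquad k_i=\deg\bar L_i .$$
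The *type* of $p$ is $\tau_p=(s_p;\epsilon_{p,1},\epsilon_{p,2})$. A type is *Gorenstein* if $\epsilon_1+\epsilon_2=s-1$. It is *of type A* if it equals $(s;s-1,0)$ or $(s;0,s-1)$.

Take variables $q$ and $y_{p,r}$, $r\in\mathbb Z$, with $y_{p,r+s_p}=q\,y_{p,r}$. Define a multiplicative weight on $K(\mathcal C)$ by its values on line bundles:
$$\operatorname{wt}\Big(\rho^*M\big(\textstyle\sum_p r_p\mathfrak p\big)\Big)=q^{\chi(M)}\prod_p y_{p,r_p}.$$
Consider subschemes of $X$, or stable pairs, whose sheaf pushes forward to a class $c$ of rank $d$ on $\mathcal C$. The series $\widehat{\mathsf{DT}}_d(X)$ and $\widehat{\mathsf{PT}}_d(X)$ are the sums of $\operatorname{wt}(c)\,\chi(\widehat{\mathcal O}^{\rm vir})$ over these moduli spaces. As in [NO, Mo2], $\widehat{\mathcal O}^{\rm vir}=\mathcal O^{\rm vir}\otimes K_{\rm vir}^{1/2}$, and $\chi$ is defined by localisation for the fibre torus $\mathbf T=(\mathbb C^*)^2$. It takes values in $\mathbb K=\mathbb Q(t_1^{1/2},t_2^{1/2})$.

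Boxes of a Young diagram $\lambda$ are pairs $v=(i,j)$ with $i\ge0$ and $0\le j<\lambda_i$. They have arm $a$ and leg $\ell$, and $n(\lambda)=\sum i\lambda_i$. We set $t^v=t_1^it_2^j$, $\kappa=t_1t_2$ and $[x]=x^{1/2}-x^{-1/2}$. For a virtual character, $\widehat{\mathfrak e}(\sum c_xx)=\prod[x]^{c_x}$. Finally,
$$T_\lambda=\sum_{\Box\in\lambda}\big(t_1^{-\ell}t_2^{a+1}+t_1^{\ell+1}t_2^{-a}\big).$$

**Theorem 1.1.** *For every $X$ and $d\geq 0$,*
$$\widehat{\mathsf{DT}}_d(X)=\sum_{|\lambda|=d}\big(q^{d}\widehat A_\lambda\big)^{1-g}\big(q^{-n(\lambda)}\widehat B_\lambda\big)^{k_1}\big(q^{-n(\bar\lambda)}\widehat C_\lambda\big)^{k_2}\prod_{p\in\Sigma}G^{\mathsf{DT}}_{\lambda,\tau_p}(y_p),$$
*where $\widehat A_\lambda,\widehat B_\lambda,\widehat C_\lambda$ are the universal series of* [Mo2]. *The same formula holds for $\widehat{\mathsf{PT}}_d(X)$, with their PT analogues $\widehat D_\lambda,\widehat E_\lambda,\widehat F_\lambda$ and factors $G^{\mathsf{PT}}$. In either theory,*
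$$G_{\lambda,\tau}=\prod_{v\in\lambda}y_{-v\cdot\epsilon}\prod_{t^\beta\in T_\lambda}[t^\beta]^{-\lfloor\beta\cdot\epsilon/s\rfloor}\cdot\left.\frac{\widehat{\mathsf V}_{\lambda,\tau}(t_1t_3^{\epsilon_1},t_2t_3^{\epsilon_2},t_3)}{\widehat{\mathsf V}_\lambda(t_1,t_2,t_3^s)}\right|_{t_3=1},$$
*where $\widehat{\mathsf V}_{\lambda,\tau}$ and $\widehat{\mathsf V}_\lambda$ are the orbifold and ordinary 1-leg vertices of Section 4.1.*

The case $\Sigma=\varnothing$ is the main theorem of [Mo2].

### 1.3. Bethe roots

For a Laurent polynomial $\mathsf X$ with dual $\mathsf X^*$, put
$$\mathsf T(\mathsf X)=\mathsf X+\kappa\mathsf X^*-(1-t_1)(1-t_2)\mathsf X\mathsf X^*.$$
Write $\mathsf T'=\mathsf T(x_1+\dots+x_d)+d=\sum\mathsf c'_{\alpha\beta}x^\alpha t^\beta$. The Bethe equations are
$$-q=\mathsf b_i(x):=\frac{[x_i]}{[x_i/\kappa]}\prod_{j\ne i}\frac{[t_1x_i/x_j]\,[t_2x_i/x_j]\,[\kappa^{-1}x_i/x_j]}{[t_1^{-1}x_i/x_j]\,[t_2^{-1}x_i/x_j]\,[\kappa x_i/x_j]}.\tag{1.1}$$
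A solution is *admissible* if $x_i\ne0,1,\kappa$ for all $i$, and $x_i/x_j\ne1,t_1,t_2,\kappa$ for $i\ne j$.

**Theorem 1.2.** *Up to permutation, the admissible solutions of (1.1) over $\overline{\mathbb K(q)}$ are power series $x^\lambda=(t^{-v}+O(q))_{v\in\lambda}$, one for each $|\lambda|=d$. At $x=x^\lambda$,*
$$\widehat D_\lambda=\frac{\widehat{\mathfrak e}(-\mathsf T')}{\det(x_i\partial_{x_i}\log\mathsf b_j)},\qquad q^{-n(\lambda)}\widehat E_\lambda=\widehat{\mathfrak e}(-t_1\partial_{t_1}\mathsf T'),\qquad q^{-n(\bar\lambda)}\widehat F_\lambda=\widehat{\mathfrak e}(-t_2\partial_{t_2}\mathsf T'),$$
$$G^{\mathsf{PT}}_{\lambda,\tau}=\sum_{r\in\{0,\dots,s-1\}^d}y_{r_1}\cdots y_{r_d}\prod_{\alpha,\beta}[x^\alpha t^\beta]^{-\mathsf c'_{\alpha\beta}\lfloor(\alpha\cdot r+\beta\cdot\epsilon)/s\rfloor}.\tag{1.2}$$
*If all types are Gorenstein and $k_1+k_2$ is even, then $\widehat{\mathsf{PT}}_d(X)$ is a rational function.*

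### 1.4. Refined limit and motivic invariants

Suppose that $L_1\otimes L_2\cong\omega_{\mathcal C}$. The *refined limit* sets $t_1=\Lambda\kappa^{1/2}$, $t_2=\Lambda^{-1}\kappa^{1/2}$ and lets $\Lambda\to\infty$. Its motivic counterpart $\mathsf{PT}^{\rm mot}_d(X)$ is the generating series of the virtual motives of the attracting loci $P^+$ in the moduli spaces $P$ of stable pairs (Section 5.1). These loci consist of the pairs supported set-theoretically on $\operatorname{Tot}(L_1)$. If $\deg L_2<0$, then $P^+=P$.

Put $t_4=q\mathbb L^{1/2}$ and $t_5=q^{-1}\mathbb L^{1/2}$. In K-theoretic formulas $\mathbb L^{1/2}$ always means $-\kappa^{-1/2}$, so that $t_1t_2t_4t_5=1$. Let $\zeta_C(z)=\sum_n[C^{(n)}]z^n$.

**Theorem 1.3.** *If $L_1\otimes L_2\cong\omega_{\mathcal C}$, then*
$$\mathsf{PT}^{\rm mot}_d(X)=\sum_{|\lambda|=d}\ \prod_{\Box\in\lambda}t_4^{(1-g)(2a+1)}\big(\mathbb L^{1/2}t_4^at_5^\ell\big)^{k_1}\zeta_C\big(t_4^at_5^{-\ell-1}\big)\cdot\prod_{p\in\Sigma}\mathcal H_{\lambda,\tau_p}(y_p),\tag{1.3}$$
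*where $\mathcal H_{\lambda,\tau}$ is the explicit series (5.2). The refined limit of $\widehat{\mathsf{PT}}_d(X)$ is given by the same formula, with $\zeta_C(z)$ replaced by $((1-z)(1-\mathbb Lz))^{g-1}$. For $\tau=(s;s-1,0)$,*
$$\mathcal H_{\lambda,\tau}=\widetilde H_\lambda(y_0,\dots,y_{s-1};t_4,t_5),$$
*the modified Macdonald polynomial.*

**Corollary 1.4** (conjectured in [CDDP, (1.5)]). *Let $X=\operatorname{Tot}(\omega_{\mathcal C}\oplus\mathcal O)$. Take weight polynomials, with $\mathbb L^{1/2}\mapsto-zw$, and set $-q=w/z$. Then $\sum_d\mathsf{PT}^{\rm mot}_d(X)$ becomes the generating function of* [HLRV]:
$$\sum_\lambda\prod_{\Box\in\lambda}\frac{(z^{2a+1}-w^{2\ell+1})^{2g}}{(z^{2a+2}-w^{2\ell})(z^{2a}-w^{2\ell+2})}\prod_{p\in\Sigma}\widetilde H_\lambda(y_p;z^2,w^2).$$

The conjecture presupposes foundations for motivic invariants of a non-proper space, so conventions must be fixed. We use the orientation of a natural global critical chart, and we integrate over the attracting locus, as is usual for invariants defined by localisation. For $g>0$, integration over all of $P$ would be off by a power of $\mathbb L$ already in degree one.

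### 1.5. DT/PT correspondence

**Theorem 1.5.** *Suppose all types are Gorenstein. Then*
$$\widehat{\mathsf{DT}}_d(X)=\widehat{\mathsf{DT}}_0(X)\cdot\widehat{\mathsf{PT}}_d(X)\quad\text{for all }d$$
*if and only if every orbifold point is of type A.*

For such $X$, Theorem 1.2 therefore evaluates the normalised DT series as well. For other types we obtain the DT factor only in the vertex form of Theorem 1.1.

### 1.6. Strategy and earlier work

We describe the fixed loci as in [Mo1, Mo2] and push their virtual classes into products of symmetric powers of $C$. There we sum the integrals by Lagrange inversion. Schimpf [Sc] obtained Bethe root formulas along these lines for the cohomological PT theory of ordinary curves. The equations (1.1) are known from [FJMM, AO], and sums of the shape (1.2) occur in gauge theory as fibering operators [CKW].

For a point of type A, (1.2) turns out to be a Bethe vector of quantum toroidal $\mathfrak{gl}_1$, whose eigenvector property goes back to [FJMM]. A second commuting operator degenerates to the Macdonald operator in the refined limit.

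For motives we localise with a circle that scales the potential with weight one. The formulas of Maulik and Descombes [De] require weight zero. Our argument adapts a resolution computation from [BBS]. The comparison with K-theory uses the rigidity principle of [NO].

The K-theoretic vertex DT/PT correspondence without orbifold structure is due to Kuhn–Liu–Thimm [KLT], and the numerical orbifold version to Lin [Li2]. For recent work on ordinary local curves in a different direction, see [Wu].

## 2. Donaldson–Thomas theory of local orbifold curves

### 2.1. The fixed locus

Our moduli spaces are open in those of the projective completion of $X$. They carry the usual perfect obstruction theories [Zh, Li1].

An effective divisor on $\mathcal C$ is uniquely of the form $\rho^*\bar D+\sum r_p\mathfrak p$ with $\bar D$ effective and $0\le r_p<s_p$. This also holds in families, because $\rho_*\mathcal O(r\mathfrak p)=\mathcal O(\lfloor r/s_p\rfloor p)$. Hence the scheme $\operatorname{Div}$ of effective divisors on $\mathcal C$ is a disjoint union of symmetric powers $C^{(n)}$.

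Push a $\mathbf T$-fixed family forward to $\mathcal C$ and decompose it into weight spaces, as in [Mo2, §3]. Write $L^v=L_1^iL_2^j$.

- For a subscheme, the piece of weight $t^{-v}$ is a flat quotient of $L^{-v}$. It equals $L^{-v}$ for $v$ in a Young diagram $\lambda$, and $L^{-v}|_{D_v}$ otherwise. The module structure exists exactly when $D_v\geq D_{v'}$ for $v\le v'$.
- For a stable pair, that piece is a vector bundle generically generated by $L^{-v}$. It equals $L^{-v}(D_v)$ for $v\in\lambda$, and is zero otherwise. The module structure exists, uniquely, exactly when $D_v\le D_{v'}$ for $v\le v'$.

In the PT case put $\Pi=\lambda$, which we may assume nonempty. In the DT case, a given numerical class involves only boxes of a large square $Q=[0,N]^2$. We put $\Pi=Q\setminus\lambda$ with the reversed order, which is a Young diagram after a half turn. In both cases we obtain the scheme $M\subset\operatorname{Div}^\Pi$ of increasing families of divisors. Let $Z_\lambda$ be its contribution to the partition function, with $N\to\infty$ in the DT case.

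Up to a monomial, $Z_\lambda$ is a power series in $q$ and the ratios $y_{p,r}/y_{p,r-1}$. These are the weights of the simple torsion sheaves. All limits below are coefficientwise.

### 2.2. The virtual class

Let $\xi_v$ be a symbol for $\mathcal O(D_v)$. The pushforward of the universal sheaf is encoded by
$$\mathsf X=\sum_{v\in\lambda}t^{-v}\xi_v\quad(\mathrm{PT}),\qquad\mathsf X=\sum_{v\in Q}t^{-v}-\sum_{v\in Q\setminus\lambda}t^{-v}\xi_v^{-1}\quad(\mathrm{DT}).$$
Expand $\mathsf T(\mathsf X)=\sum\mathsf c_{\alpha\beta}\xi^\alpha t^\beta$. At $\xi=1$ this is $T_\lambda$. The virtual tangent class at a sheaf $F$ is $\chi(\mathcal O,F)+\chi(F,\mathcal O)-\chi(F,F)$. The Koszul resolution of the zero section therefore gives
$$T^{\rm vir}|_M=\sum\mathsf c_{\alpha\beta}\,t^\beta\,R\Gamma\big(L^\beta(\alpha\cdot D)\big),\tag{2.1}$$
where $R\Gamma$ denotes cohomology along $\mathcal C$.

Use coordinates in which $\Pi$ is a Young diagram. The terms of $\mathsf T(\mathsf X)$ with $\beta=0$ are
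$$\xi_{00}-|\Pi|+\sum_{i\geq1}\frac{\xi_{ij}}{\xi_{i-1,j}}+\sum_{j\geq1}\frac{\xi_{ij}}{\xi_{i,j-1}}-\sum_{i,j\geq1}\frac{\xi_{ij}}{\xi_{i-1,j-1}},\tag{2.2}$$
with sums over $(i,j)\in\Pi$. For PT this is immediate. For DT use
$$(1-t_1)(1-t_2)\sum_{v\in Q}t^v=(1-t_1^{N+1})(1-t_2^{N+1}).$$
It shows that the only fixed term linear in the $\xi_v^{\pm1}$ is the variable of the far corner of $Q$.

Make $\Pi$ a rooted tree: the parent $v^-$ of $(i,j)$ is $(i,j-1)$ if $j>0$, and $(i-1,0)$ if $j=0<i$. Put $\Delta_v=D_v-D_{v^-}$ and $\Delta_{00}=D_{00}$. The $\Delta_v$ define a closed embedding $\iota:M\to\mathcal A=\operatorname{Div}^\Pi$. On $\mathcal A$ there is a vector bundle
$$\mathcal V=\bigoplus_{i,j\geq1}\mathcal V_{ij},\qquad\mathcal V_{ij}=R\Gamma\big(\mathcal O(D_{ij}-D_{i-1,j-1})|_{\Delta_{i-1,j}}\big).$$

**Proposition 2.1.** *The fixed part of (2.1) is $T_{\mathcal A}-\mathcal V$, and $\iota_*[M]^{\rm vir}=e(\mathcal V)\cap[\mathcal A]$ on every component of $\mathcal A$.*

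*Proof.* The first claim is (2.2). The conditions cutting out $M$ are $D_{i-1,j}\le D_{ij}$ for $i,j\geq1$. Impose them in order of increasing $j$.

Once the earlier conditions hold, $\mathcal O(D_{ij}-D_{i-1,j-1})$ has a section, obtained by passing through the box $(i,j-1)$. The next condition says that its image in $\mathcal V_{ij}$ vanishes. On the derived zero locus the section lifts to $\mathcal O(D_{ij}-D_{i-1,j})$, so the construction can be iterated there.

This gives a perfect obstruction theory on $M$ with tangent class $T_{\mathcal A}-\mathcal V$, whose virtual class pushes forward to $e(\mathcal V)$. By Siebert's formula [Si], the virtual class of a projective scheme depends only on the scheme and the K-class of the obstruction theory. ∎

## 3. Universality

### 3.1. Integrals on symmetric powers

On $\prod_{v\in\Pi}C^{(n_v)}$, let $\bar\Delta_v$ be the universal divisors. Let $h_v$ be the restriction of $c_1(\mathcal O(\bar\Delta_v))$ to a point of $C$. Fix finitely many triples $(\gamma_\nu,M_\nu,\phi_\nu)$, where $\gamma_\nu\in\mathbb Z^\Pi$, $M_\nu$ is a line bundle on $C$, and $\phi_\nu$ is an invertible power series in one variable. We also write $\phi_\nu$ for the associated multiplicative class. Put
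$$\Phi_v(h)=\prod_\nu\phi_\nu(\gamma_\nu\cdot h)^{\gamma_{\nu,v}},\qquad\mathsf J=\det\big(\delta_{vv'}-h_v\partial_{h_v}\log\Phi_{v'}\big).$$

**Lemma 3.1.** *For every power series $f(h)$,*
$$\sum_n z^n\int_{\prod C^{(n_v)}}f(h)\prod_\nu\phi_\nu\big(R\Gamma(M_\nu(\gamma_\nu\cdot\bar\Delta))\big)=f(h)\,\mathsf J^{g-1}\prod_\nu\phi_\nu(\gamma_\nu\cdot h)^{\deg M_\nu+1-g},$$
*where the right side is evaluated at the formal solution of $h_v=z_v\Phi_v(h)$.*

*Proof.* Let $\psi^k_v,\bar\psi^k_v$, $1\le k\le g$, be the odd Künneth components of $[\bar\Delta_v]$ in a symplectic basis. Put $\theta(\gamma)=\sum\gamma_v\gamma_{v'}\psi_v^k\bar\psi_{v'}^k$. Grothendieck–Riemann–Roch gives
$$\operatorname{ch}R\Gamma(M_\nu(\gamma\cdot\bar\Delta))=e^{\gamma\cdot h}\big(\gamma\cdot n+\deg M_\nu+1-g-\theta(\gamma)\big).$$
The class $\phi$ of this complex is therefore
$$\phi(\gamma\cdot h)^{\gamma\cdot n+\deg M_\nu+1-g}\exp\big(-\theta(\gamma)(\log\phi)'(\gamma\cdot h)\big).$$

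By [Ma], $\int_{C^{(n)}}h^{n-|I|}\prod_{k\in I}\psi^k\bar\psi^k=1$, and all other monomials integrate to zero. So integration replaces the product of the exponentials by $\mathsf J^g$, one determinant for each $k$, and then extracts the coefficient of $h^n$. Conclude by Lagrange–Good inversion, which states that $\sum_n z^n[h^n](F\Phi^n)=F/\mathsf J$ at the formal solution. ∎

### 3.2. Universal expression

By virtual Riemann–Roch [FG] and Proposition 2.1, $Z_\lambda$ is the value at $u=1$ of
$$Z_\lambda(u)=\sum_{\text{components of }\mathcal A}\operatorname{wt}\cdot\int\widehat A(T_{\mathcal A})\operatorname{ch}\widehat{\mathfrak e}\big(u\mathcal V-N^{\rm vir}\big).\tag{3.1}$$
Here $\widehat A(\cdot)$ is the $\widehat A$-class, $N^{\rm vir}$ is the moving part of (2.1), and $u$ is an auxiliary weight. The coefficients of (3.1) lie in $\mathbb K[u^{\pm1/2}]$.

**Proposition 3.2.** *There are series $A,B,C$ depending only on $\lambda$, and $G_{\lambda,\tau}$ depending only on $(\lambda,\tau)$, such that*
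$$Z_\lambda=\big(q^{|\lambda|}A\big)^{1-g}\big(q^{-n(\lambda)}B\big)^{k_1}\big(q^{-n(\bar\lambda)}C\big)^{k_2}\prod_pG_{\lambda,\tau_p}(y_p).$$

*Proof.* Write $\Delta_v=\rho^*\bar\Delta_v+\sum_pr_{p,v}\mathfrak p$ with $0\le r_{p,v}<s_p$. Substitute $\xi_v=e^{\eta_v}$, where $\eta_v$ is the sum of the $h_{v'}$ along the tree path from the root to $v$. Each nontrivial term of $\mathsf T(\mathsf X)$ becomes $\mathsf c_\nu e^{\gamma_\nu\cdot h}t^{\beta_\nu}$. It contributes to (3.1) a factor as in Lemma 3.1, with
$$\deg M_\nu=\beta_\nu\cdot k+\sum_p\big\lfloor(\gamma_\nu\cdot r_p+\beta_\nu\cdot\epsilon_p)/s_p\big\rfloor.$$
The series $\phi_\nu(z)$ is $z/[e^z]$ for the terms of $T_{\mathcal A}$, $[ue^z]^{-\mathsf c_\nu}$ for those of $-\mathcal V$, and $[t^{\beta_\nu}e^z]^{-\mathsf c_\nu}$ for those of $N^{\rm vir}$.

The weight of a component is
$$q^{|\lambda|(1-g)-k_1n(\lambda)-k_2n(\bar\lambda)}\prod_vz_v^{n_v}\prod_p\operatorname{wt}(r_p).$$
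Here $z_v$ is $q$ raised to the size of the subtree rooted at $v$, and $\operatorname{wt}(r_p)$ is a monomial in the $y_{p,r}$ determined by $r_p$ and $\tau_p$. Lemma 3.1 gives the required product for $Z_\lambda(u)$, with
$$A=\mathsf J^{-1}\prod_\nu\phi_\nu,\quad B=\prod_\nu\phi_\nu^{\beta_{\nu,1}},\quad C=\prod_\nu\phi_\nu^{\beta_{\nu,2}},\quad G=\sum_r\operatorname{wt}(r)\prod_\nu\phi_\nu^{\lfloor(\gamma_\nu\cdot r+\beta_\nu\cdot\epsilon)/s\rfloor}.\tag{3.2}$$

Up to monomials, $A$, $AB$, $AC$ and $AG$ are themselves series (3.1), for curves of genus zero. Their leading terms are nonzero and independent of $u$. So the coefficients of all four factors lie in $\mathbb K[u^{\pm1/2}]$, and we may set $u=1$. For the same reason the factors stabilise as $N\to\infty$. ∎

Taking $\Sigma=\varnothing$ identifies $A,B,C$ with the universal series of [Mo2].

## 4. Computations

### 4.1. The 1-leg vertex

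Let $m=(m_v)$ be a reverse plane partition of shape $\lambda$ (PT), or a skew plane partition of shape $\mathbb Z_{\geq0}^2\setminus\lambda$ (DT). The vertex character of [Mo2] is
$$\mathsf v_m=\sum\mathsf c_{\alpha\beta}\,t^\beta\,\frac{t_3^{\alpha\cdot m}-1}{1-t_3^{-1}}.\tag{4.1}$$
It has no constant term, since $\alpha\cdot m\geq0$ for the terms in (2.2). Embed $\mu_s$ in $(\mathbb C^*)^3$ with weights $(\epsilon_1,\epsilon_2,1)$, and set
$$\widehat{\mathsf V}_{\lambda,\tau}=\sum_m\widehat{\mathfrak e}\big(-\mathsf v_m^{\mu_s}\big)\prod_v\Big(\frac{y_{\pm m_v-v\cdot\epsilon}}{y_{-v\cdot\epsilon}}\Big)^{\pm1},$$
with upper signs for PT and lower signs for DT. For $s=1$ this is $\widehat{\mathsf V}_\lambda$.

*Proof of Theorem 1.1.* It remains to identify $G$. Take $\mathcal C=\mathbb P(1,s)$ and $L_i=\mathcal O(\epsilon_i\mathfrak p)$. Rotate $\mathcal C$ with tangent weights $t_3$ at $\mathfrak p$ and $t_3^{-s}$ at $\infty$. The fixed points of $M$ are $D=m\mathfrak p+m'\infty$. They are reduced, because they lie in the finite fixed locus of a smooth component of $\mathcal A$. By (2.1) and localisation, $Z_\lambda$ divided by its leading term is
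$$\widehat{\mathsf V}_{\lambda,\tau}(t_1t_3^{\epsilon_1},t_2t_3^{\epsilon_2},t_3)\,\widehat{\mathsf V}_\lambda(t_1,t_2,t_3^{-s})\big|_{t_3=1}.$$
Divide by the same formula for $(\mathbb P^1,\mathcal O,\mathcal O)$, rotated with weights $t_3^{\pm s}$. The ratio of the leading terms follows from $\chi(L^\beta)=1+\lfloor\beta\cdot\epsilon/s\rfloor$. ∎

### 4.2. Bethe roots

*Proof of Theorem 1.2.* **Step I: the roots.** On $(\mathbb P^1,\mathcal O,\mathcal O)$, let $Z(f)$ be (3.1) with $f(h)$ inserted. By Lemma 3.1, the solution of $h_v=z_v\Phi_v$ is $h_v=Z(h_v)/Z(1)$. It therefore specialises to $u=1$. Put $x_v=t^{-v}e^{\eta_v}|_{u=1}$.

For admissibility it suffices to show that $\eta_{00}\ne0$, and that $\eta_{v'}\ne\eta_v$ for $v<v'$. The class $\eta_{v'}-\eta_v$ vanishes on the parts of $M$ where $\deg D_v=\deg D_{v'}$, since the two divisors coincide there. The unique smallest remaining multidegree is the indicator function of $\{v''\geq v'\}$. In that multidegree $M\cong\mathbb P^1$, with virtual dimension one by (2.2). The class has degree one on it, and the rest of the integrand has nonzero constant term. Thus $Z(\eta_{v'}-\eta_v)\ne0$ at $u=1$. The same argument applies to $\eta_{00}$.

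**Step II: the formulas.** Every factor in (3.2) can now be specialised separately. The equations $h_v=z_v\Phi_v$ are the products, over the subtrees, of the equations
$$q=\prod_{\alpha,\beta}[x^\alpha t^\beta]^{\mathsf c'_{\alpha\beta}\alpha_v}=-\mathsf b_v(x).\tag{4.2}$$
So they are equivalent to (1.1). The change from $h$ to $\log x$ is unimodular, hence
$$\mathsf J=\prod_vh_v\cdot\det(x_i\partial_{x_i}\log\mathsf b_j).$$
This gives $\widehat D_\lambda$.

The exponents in $B$ come from differentiating in $t_1$ at fixed $\xi$. Differentiating at fixed $x$ instead divides $B$ by $\prod_{(i,j)\in\lambda}(-\mathsf b_{(i,j)})^i=q^{n(\lambda)}$. The case of $C$ is symmetric.

In $G$, the variable $x_v$ receives the integer $\sum r_{v'}-v\cdot\epsilon$, summed along the path to $v$. These vectors run through a complete set of residues modulo $s$. By (4.2) and $y_{r+s}=qy_r$, the summand of (1.2) depends only on $r$ modulo $s$. This proves (1.2).

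**Step III: completeness.** Embed $\mathbb K$ in $\mathbb C$ and work over Puiseux series in $q$. In an admissible solution every $x_i$ has valuation zero. Otherwise multiply (1.1) over the indices with an extreme nonzero valuation: the right side becomes a unit, and the left side does not.

We use [FJMM, §3], with parameters $(t_1^{-1},\kappa,t_2^{-1})$. There $Sh_{1,d}$ is the space of functions
$$f\Big/\Big(\prod_{i<j}(x_i-x_j)^2\prod_i(x_i-1)\Big),$$
where $f$ is a symmetric Laurent polynomial satisfying certain wheel conditions. All symmetric multiples of $\prod_{i\ne j}(x_i-\kappa x_j)$ satisfy these conditions. The sum $\bigoplus_d Sh_{1,d}$ is a bimodule over a shuffle algebra. Evaluation at an admissible solution kills $H*F-(-q)^nF*H$, for $H$ in the bimodule and $F$ in the algebra of degree $n$. By [FJMM, Prop. 3.3], the quotient of $Sh_{1,d}$ by the products $H*F$ with $n>0$ has dimension $p(d)$, the number of partitions of $d$.

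Take $k$ admissible solutions, distinct up to permutation. Their evaluation functionals are linearly independent, and their values have valuations bounded below. In their span, the functionals with values of nonnegative valuation form a lattice of rank $k$. Its reduction at $q=0$ is a $k$-dimensional space of functionals killing all these $H*F$. So $k\le p(d)$, and the $x^\lambda$ are all the admissible solutions.

**Step IV: rationality.** For a Gorenstein type, the monomials $\mathsf m$ and $\kappa/\mathsf m$ have opposite exponents in (1.2). So $G$ is a symmetric rational function of $x$. The same holds for $\widehat D_\lambda$. It also holds for the other two expressions in the theorem, after dividing each by $(\prod x_i)^{1/2}$. If $k_1+k_2$ is even, the sum over all admissible solutions is thus Galois invariant over $\mathbb K(q)$. ∎

### 4.3. Points of type A

For $\tau=(s;s-1,0)$, formula (1.2) reads
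$$G_\lambda=\sum_r y_{r_1}\cdots y_{r_d}\prod_{r_i<r_j}\mathsf k(x_j/x_i),\qquad\mathsf k(z)=\frac{(1-z/t_2)(1-\kappa z)}{(1-z)(1-t_1z)}.\tag{4.3}$$
We use plethystic notation in the alphabet $Y=y_0+y_1+\cdots$, and write $\operatorname{CT}$ for the constant term in $w$. For $\{a,b,c\}=\{2,4,5\}$ define
$$\mathcal D_aF=\operatorname{CT}\ \operatorname{Exp}\Big[\frac{1-t_1^{-1}}{1-t_a}\,\frac Yw\Big]\,F\big[Y-(1-t_b^{-1})(1-t_c^{-1})w\big].$$

**Proposition 4.1.** *As $s$ varies, (4.3) defines a symmetric function with $G_\lambda[1]=1$ and*
$$\mathcal D_4G_\lambda=\Big(1-(1-t_1^{-1})(1-t_2^{-1})\sum_ix_i\Big)G_\lambda.$$

This is a form of the main result of [FJMM]. We give a direct proof in our normalisation, using shuffle elements of the kind introduced in [Ne].

*Proof.* Multiply symmetric rational functions by the shuffle product
$$(FH)(x)=\sum_{I\sqcup J}F(x_I)H(x_J)\prod_{i\in I,\,j\in J}\mathsf k(x_j/x_i).$$
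Let $1_n$ be the function $1$ in $n$ variables, and $e_k=x^k$ in one variable. Put $E(y)=\sum y^n1_n$ and $F=E(y_0)\cdots E(y_{s-1})$. Then $G_\lambda=\operatorname{ev}F$, where $\operatorname{ev}$ evaluates the component in $d$ variables at $x^\lambda$. Multiplication by the sum of the variables is a derivation $\partial$, injective in positive degree. Put $J(y)=\partial E(y)\,E(y)^{-1}$.

**Step I: conjugation.** The residue theorem for $\prod_j\mathsf k(x_j/z)$, against $dz/z$ and $dz$, gives
$$e_0E=Ee_0,\qquad(1-t_1)\,\partial E(y)=y\big(e_1E(y)-t_1E(y)e_1\big).$$
Applying $\partial$ to the first identity gives $Ee_1E^{-1}=e_1+[e_0,J]$. With $S=[e_0,\cdot\,]/(1-t_1^{-1})$, we deduce
$$J(y)=\frac y{1-yS}\,e_1,\qquad E(y)e_1E(y)^{-1}=\frac{1-yS/t_1}{1-yS}\,e_1.$$
Conjugation by $E(y)$ commutes with $S$. Putting $\Omega=\operatorname{Exp}[(1-t_1^{-1})Y/w]$, we obtain
$$FJ(w)F^{-1}=[\Omega J(w)]_{>0},\qquad(1-t_1^{-1})\,\partial F\,F^{-1}=\operatorname{CT}\,\Omega J(w),\tag{4.4}$$
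where $[\ ]_{>0}$ keeps positive powers of $w$. The second identity is the Leibniz rule, summed telescopically. It determines $F$ recursively and is symmetric in the $y_r$. So the $E(y)$ commute, and $G_\lambda$ is symmetric. Clearly $G_\lambda[1]=1$.

**Step II: a telescoping identity.** For $n\geq1$ put
$$\langle f\rangle_n=(\kappa-t_1)^n\sum_{\sigma\in S_n}\sigma\Big(f\,\frac{x_1\cdots x_n}{\prod_{i<n}(x_i-\kappa x_{i+1})}\prod_{i<j}\mathsf k(x_j/x_i)\Big).$$
We claim that
$$1_n+\sum_{k=1}^n\Big\langle\frac1{z-\kappa x_1}\Big\rangle_k1_{n-k}=\prod_j\frac{z-t_1x_j}{z-\kappa x_j}.$$
Indeed, both sides satisfy
$$W_n(z;x)=1+\sum_i\frac{(\kappa-t_1)x_i}{z-\kappa x_i}\,W_{n-1}(x_i;x\setminus x_i)\prod_{j\ne i}\mathsf k(x_j/x_i),$$
the left side by definition and the right side by partial fractions. At $z=0$ and $z\to\infty$ the claim gives
$$K(w):=E(w/t_2)E(w)^{-1}=1-\kappa^{-1}\sum_n w^n\langle1/x_1\rangle_n,\qquad(\kappa-t_1)J(w)=\sum_nw^n\langle1\rangle_n.$$

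Put $K'(w)=1+\sum w^n\langle1/x_n\rangle_n$. Let a tilde denote multiplication by $\prod_i\varphi(x_i)$, for a function $\varphi$, and put $\varphi_k=\varphi(x_1)\cdots\varphi(x_k)$. Multiplying $\langle\cdot\rangle_k$ by $\langle\cdot\rangle_{n-k}$ inserts the factor $x_k-\kappa x_{k+1}$. So the coefficient of $w^n$ in $\widetilde{K'}K$ is
$$\Big\langle\sum_{k=1}^n\frac{\varphi_k-\varphi_{k-1}/\kappa}{x_k}\Big\rangle_n.$$
For $\varphi=1/\kappa$ this vanishes, so $K'(w)=K(\kappa w)^{-1}$. From now on take $\varphi(x)=(x-1)/(x-\kappa)$. The $k$-th summand becomes $(\varphi_k-\varphi_{k-1})/\kappa$, whence
$$\widetilde{K'}K=1+(1-t_2^{-1})(\widetilde J-J).\tag{4.5}$$

**Step III: the Bethe equations.** Equation (1.1) can be written as
$$\varphi(x_i)\prod_{j\ne i}\mathsf k(x_j/x_i)=t_4\prod_{j\ne i}\mathsf k(x_i/x_j).$$
Thus $\operatorname{ev}(\widetilde HH')=t_4^n\operatorname{ev}(H'H)$ for $H$ in $n$ variables. Multiply (4.5) on the right by $F$ and evaluate. With $\mathcal J(w)=\operatorname{ev}(J(w)F)$, using (4.4) and $\kappa t_4=t_5^{-1}$, we get
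$$G_\lambda\big[Y-(1-t_2^{-1})(1-t_5^{-1})w\big]=G_\lambda+(1-t_2^{-1})\big([\Omega\mathcal J]_{>0}(t_4w)-\mathcal J(w)\big).$$

Let $\Gamma(w)$ be the exponential factor in $\mathcal D_4$. It satisfies $\Gamma(w/t_4)\,\Omega=\Gamma(w)$, and therefore
$$\operatorname{CT}\,\Gamma(w)\,[\Omega\mathcal J]_{>0}(t_4w)=\operatorname{CT}\,\Gamma\mathcal J-\operatorname{CT}\,\Omega\mathcal J.$$
Hence $\mathcal D_4G_\lambda=G_\lambda-(1-t_2^{-1})\operatorname{CT}\Omega\mathcal J$. The second identity in (4.4) finishes the proof. ∎

**Corollary 4.2.** *$G_\lambda$ is an eigenvector of $\mathcal D_2$.*

*Proof.* In degree $d$, the $p(d)$ eigenvalues in Proposition 4.1 are distinct, as one sees at $q=0$. So it suffices to show $[\mathcal D_2,\mathcal D_4]=0$. This is a standard vertex operator argument, as in [FKSW].

Write $\mathcal D_a=\operatorname{CT}V_a(w)$. The products $V_2(w)V_4(w')$ and $V_4(w')V_2(w)$ equal the normally ordered product, multiplied by the two expansions of
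$$\frac{(1-z/t_4t_5)(1-z/t_1t_4)}{(1-z/t_4)(1-t_2z)},\qquad z=w/w'.$$
This function equals $1$ at $0$ and $\infty$. So the commutator consists of delta functions at $z=t_4$ and $z=t_2^{-1}$, with opposite coefficients. By direct substitution, the normally ordered product at $(t_4w',w')$ is obtained from the one at $(w'/t_2,w')$ by $w'\mapsto t_4w'$. Their constant terms cancel. ∎

## 5. Motivic invariants and the refined limit

In this section $L_1\otimes L_2\cong\omega_{\mathcal C}$. All types are then Gorenstein, and $k_1+k_2=2g-2$.

### 5.1. Virtual motives

Fix a numerical class, with moduli space of stable pairs $P$. By [Di, CDDP], $P$ parametrises vector bundles $E$ on $\mathcal C$ with sections
$$(I,\Phi_1)\in H^0(\mathcal R_E),\quad(J,\Phi_2)\in H^0(\mathcal R_E^*\otimes\omega_{\mathcal C}),\qquad\mathcal R_E=E\oplus(\mathcal End\,E\otimes L_1),$$
such that $[\Phi_1,\Phi_2]+IJ=0$ and $I$ generically generates $E$ under $\Phi_1,\Phi_2$. These conditions force $J=0$, and $E$ is the pushforward of the sheaf on $X$.

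Choose a finite type open substack $\mathfrak B$ of the stack of bundles containing all these $E$. Choose an effective divisor $D$ with $H^1(\mathcal R_E(D))=0$ on $\mathfrak B$. Let $\mathfrak U\to\mathfrak B$ be the vector bundle with fibre
$$H^0(\mathcal R_E(D))\oplus H^0(\mathcal R_E(D)|_D)^*,$$
and put $W(r,r')=r'(r|_D)$.

The derivatives of $W$ along the fibres say that $r\in H^0(\mathcal R_E)$ and $r'\in H^1(\mathcal R_E)^*$. The derivative along $\mathfrak B$ gives the displayed equation for $(I,\Phi_1,J,\Phi_2)$. Thus $P$ is open in $\operatorname{Crit}W$. The function $W$ has weight $\kappa$, and $T^{\rm vir}=T_{\mathfrak U}-\kappa T_{\mathfrak U}^*$ by Serre duality.

Write $\mathfrak U=[U/\mathsf G]$, with $U$ smooth and quasi-projective and $\mathsf G$ a general linear group. This chart orients $P$. The corresponding motivic class on $P$ [BBBJ] pulls back to $\mathbb L^{-\dim\mathfrak U/2}(1-\psi_W)$, where $\psi_W$ is the motivic nearby fibre on $U$. Let $[P^+]_{\rm vir}$ be its integral over $P^+$, and put
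$$\mathsf{PT}^{\rm mot}_d(X)=\sum\operatorname{wt}\cdot[P^+]_{\rm vir}.$$
As usual for stacks, the classes $\mathbb L^k-1$ are inverted.

### 5.2. Localisation in weight one

**Lemma 5.1.** *Let $\mathbb C^*$ act on a smooth quasi-projective variety $U$, and let $W(z\cdot x)=zW(x)$. Let $Z$ be a locally closed set of fixed critical points of $W$. Let $U_Z^+$ be the set of points whose limit as $z\to0$ lies in $Z$. Then $W$ vanishes on $U^+_Z$, and $\int_{U_Z^+}\psi_W=0$.*

*Proof.* For the first claim, differentiate $W(z\cdot x)=zW(x)$ at $z=0$. For the second, we may assume that $U$ is connected and $W\ne0$.

Take an equivariant log resolution of $W^{-1}(0)$, and let $E_i$ be the components of the total transform. The formula of Denef–Loeser [DL] is
$$\psi_W=\sum_{J\ne\varnothing}(1-\mathbb L)^{|J|-1}[\widetilde E_J^\circ],$$
where $\widetilde E^\circ_J$ is the standard cyclic cover of the open stratum $E_J^\circ$. By properness, the preimage of $U_Z^+$ is a union of Białynicki-Birula cells.

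Near a fixed point, $W=e\prod_{i\in I}x_i^{m_i}$, where the $x_i$ are homogeneous of weights $w_i$ and $e$ is an invariant unit. We have $\sum m_iw_i=1$. Replacing $x_i$ by $e^{w_i}x_i$, we may assume $e=1$.

Stratify the fixed points over $Z$ into pieces $S$, each lying in such a chart with all $x_i$ vanishing on it. Completing the $x_i$ to homogeneous étale coordinates, we may assume that the cell over $S$ is $S\times\mathbb A^k$, and that the $x_i$ with $i\in I^+=\{w_i>0\}$ are among its coordinates. Those with $i\in I^-=I\setminus I^+$ vanish on the cell. The set $I^+$ is nonempty because $\sum m_iw_i=1$. The set $I^-$ is nonempty because $W$ vanishes on the cell.

The strata meeting the cell have $J=I^-\cup J'$ with $J'\subset I^+$. Put $m=\gcd(m_i:i\in J)$. The cover is given by $x^m\prod_{i\in I^+\setminus J'}x_i^{m_i}=1$. Since $\gcd(m_i:i\in I)=1$, this equation defines a connected torus, on which $\mu_m$ acts by translations. Its equivariant class is $(\mathbb L-1)^{|I^+\setminus J'|}$. So the cell contributes
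$$[S]\,\mathbb L^{k-|I^+|}(1-\mathbb L)^{|I^-|-1}\sum_{J'\subset I^+}(1-\mathbb L)^{|J'|}(\mathbb L-1)^{|I^+\setminus J'|}=0.\qquad∎$$

Write $\beta\succ0$ if $\beta_1>\beta_2$, or if $\beta_1=\beta_2>0$. For a component $M$ of $P^{\mathbf T}$, let $\operatorname{ind}M$ be the rank of the part of $T^{\rm vir}|_M$ with $\beta\succ0$.

**Proposition 5.2.** *We have $[P^+]_{\rm vir}=\sum_M\mathbb L^{\operatorname{ind}M/2}[M]$, where $[M]$ is the ordinary class of $M$.*

*Proof.* For $n\gg0$, the cocharacter $\sigma(z)=(z^{n+1},z^{-n})$ has fixed locus $P^{\mathbf T}$. Its positive weights are those with $\beta\succ0$, and it scales $W$ with weight one. Limits exist in the moduli space of the projective completion of $X$. They lie in $P$ exactly when the support lies in $\operatorname{Tot}(L_1)$. So $P^+$ is the disjoint union of the attracting sets $M^+$.

The $\mathsf G$-torsor over $P$ is the frame bundle of an equivariant vector bundle. Use its weights along $M$ to lift $\sigma$ to an action on $U$. The fixed frames over $M$ form a torsor $Z$ under a Levi subgroup $\mathsf G_0$. The critical points flowing to $Z$ are the frames over $M^+$ adapted to the weight filtration. They form a torsor under the corresponding parabolic subgroup $\mathsf G_+$. Both groups are special.

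The class $1-\psi_W$ is supported on the critical locus, and $U_Z^+\to Z$ is an affine bundle, of some rank $d^+$. Lemma 5.1 gives
$$[\mathsf G_+]\,[M^+]_{\rm vir}=\mathbb L^{d^+-\dim\mathfrak U/2}\,[\mathsf G_0]\,[M].$$
Finally, $d^+-\dim(\mathsf G_+/\mathsf G_0)$ is the rank of the positive part of $T_{\mathfrak U}$. Twice this rank, minus $\dim\mathfrak U$, is $\operatorname{ind}M$. ∎

### 5.3. The motives

For a reverse plane partition $m$ of shape $\lambda$, set
$$\operatorname{ind}_\tau(m)=\sum_{\beta\succ0}\mathsf c_{\alpha\beta}\big\lfloor(\alpha\cdot m+\beta\cdot\epsilon)/s\big\rfloor.\tag{5.1}$$
With $z_\Box=t_4^at_5^{-\ell-1}$, define
$$\mathcal H_{\lambda,\tau}=\prod_{\Box\in\lambda}(1-z_\Box)\cdot\sum_m\mathbb L^{\operatorname{ind}_\tau(m)/2}\prod_{v\in\lambda}y_{m_v-v\cdot\epsilon}.\tag{5.2}$$

*Proof of (1.3).* We first compute $\sum_{\beta\succ0}\mathsf c_{\alpha\beta}\alpha_v$. It is the rank of the positive part of $\Xi-\kappa\Xi^*$, where
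$$\Xi=t^{-v}\Big(1-(1-t_1)(1-t_2)\sum_{v'\in\lambda}t^{v'}\Big)=\sum_{A\text{ addable}}t^{A-v}-\sum_{R\text{ removable}}t^{R+(1,1)-v}.$$
Exactly one of $t^\beta$ and $\kappa t^{-\beta}$ is positive, so this rank is $2\operatorname{rk}\Xi_{\succ0}-1$. A term of $\Xi$ is positive exactly when the content of its corner is at most the content $j-i$ of $v$. Addable and removable corners alternate. Hence the rank is $\delta_{j-i}$, where $\delta_c=-1$ if $c\in\{\lambda_k-1-k:k\geq0\}$, and $\delta_c=1$ otherwise.

The contents of a hook form an interval $[c_0,c_1]$, on which $\delta$ takes the value $-1$ exactly $\ell+1$ times. Moreover $\delta_{c_1}=-1$ and $\delta_{c_0-1}=1$. Therefore
$$\prod_{c=c_0}^{c_1}q\mathbb L^{\delta_c/2}=z_\Box,\qquad\prod_{c=c_0}^{c_1}q\mathbb L^{\delta_{c-1}/2}=\mathbb Lz_\Box.\tag{5.3}$$

Now stratify $M$ by writing $D_v=D'_v+\sum_pm_{p,v}\mathfrak p$, with $D'_v$ supported on $C^\circ=C\setminus\Sigma$. Riemann–Roch applied to (2.1) gives
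$$\operatorname{ind}M=\sum_{\Box\in\lambda}\big(1-g+(\ell+1)k_1-ak_2\big)+\sum_{v}\delta_{j-i}\deg D'_v+\sum_p\operatorname{ind}_{\tau_p}(m_p).$$
The first sum, together with the weight, gives the monomial in (1.3).

By [GLMRS, Thm. 5.5], the generating series of the classes of nested divisors on $C^\circ$ is $(\sum_m\prod_v q_v^{m_v})^{[C^\circ]}$, in the sense of the power structure. Suppose $q_v=q_{j-i}$ depends only on the content. Gansner's formula [Ga] then evaluates the inner sum as $\prod_\Box(1-q_{c_0}\cdots q_{c_1})^{-1}$. By (5.3), $C^\circ$ contributes
$$\prod_\Box\zeta_{C^\circ}(z_\Box)=\prod_\Box\zeta_C(z_\Box)(1-z_\Box)^{|\Sigma|}.$$
Summing over the $m_p$ and applying Proposition 5.2 gives (1.3). ∎

### 5.4. Refined limit

**Proposition 5.3.** *For $\mathcal C=\mathbb P(1,s)$, $s\geq1$, the refined limit of the PT series $Z_\lambda$ is the $\lambda$-term of (1.3) at $\mathbb L^{1/2}=-\kappa^{-1/2}$.*

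*Proof.* Let $\mathbf T_0=\{t_1t_2=1\}$. A $\mathbf T_0$-fixed pair is supported on the zero section, so each component $F$ of $P^{\mathbf T_0}$ is proper. The ranks of the $\mathbf T_0$-weight spaces are constant on $F$. They are the diagonal lengths of $\lambda$, so they determine $\lambda$.

Since $[\kappa/x]/[x]\to-\kappa^{-1/2}$ as $x\to\infty$, localisation on $F$ gives
$$\lim Z_\lambda=\sum_F\operatorname{wt}\cdot(-\kappa^{-1/2})^{n_F}\chi(F,\widehat{\mathcal O}^{\rm vir}_F),$$
where $n_F$ is the rank of the part of $T^{\rm vir}$ with $\beta_1>\beta_2$.

Let $\mathbb C^*$ also rotate $\mathcal C$, and let $\bar\kappa$ be the weight of the Calabi–Yau form. Equivariantly $T^{\rm vir}=\Theta-\bar\kappa\Theta^*$, with $\Theta=R\Gamma(\mathcal R_E-\mathcal End\,E)$. So the virtual canonical bundle of $F$ has an equivariant square root, up to a power of $\bar\kappa^{1/2}$. By properness, $\chi(F,\widehat{\mathcal O}^{\rm vir}_F)$ is then a Laurent polynomial in the square roots of the weights. We compute it at the fixed points $m\mathfrak p+m'\infty$.

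The character $T_\lambda$ has no term with $\beta_1=\beta_2$, so only the two vertices contribute. Consider a term of $\mathsf T(\mathsf X)$ with $\beta=(b,b)$. If it is quadratic, it involves $\xi_{v'}/\xi_v$ with $v'=v+e-(b,b)$ and $e\in\{0,1\}^2$. Hence $\alpha\cdot m\geq0$ for $b\le0$, and $\alpha\cdot m\le0$ for $b\geq1$. The same is clear for the linear terms. Use the local tangent weights at the vertex, for which $\bar\kappa=t_1t_2t_3$. By (4.1), the resulting weights are
$$\bar\kappa^bt_3^k,\qquad k>0\text{ if }b\le0,\qquad k<0\text{ if }b\geq1.$$

So every fixed point contribution has finite limits as $t_3\to0,\infty$ with $\bar\kappa$ fixed. The Laurent polynomial is therefore independent of $t_3$. Evaluate it by sending the tangent weight at $\mathfrak p$ to $0$.

Each fixed point now contributes $\mathbb L^{1/2}$ raised to the signed number of weights that tend to infinity in one of the two limits. At $\mathfrak p$ these are exactly the weights with $\beta\succ0$, as in (5.1). At $\infty$ the rule for $\beta_1=\beta_2$ is reversed, which replaces $\delta_c$ by $\delta_{c-1}$. By (5.3) and Gansner's formula, the sum over $m'$ is
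$$\prod_\Box(1-\mathbb Lz_\Box)^{-1}=\prod_\Box\zeta_{\mathbb A^1}(z_\Box).$$
This is the contribution of $\mathcal C\setminus\mathfrak p$ to (1.3). ∎

*End of the proof of Theorem 1.3.* By Proposition 3.2, in the Calabi–Yau case $Z_\lambda=W_1^{1-g}W_2^{k_1}\prod_pG_{\lambda,\tau_p}$ for universal series $W_1,W_2$. Proposition 5.3 with $s=1$ and $k_1=0,1$ determines the limits of $W_1$ and $W_2$. For general $s$ it then gives $\lim G^{\mathsf{PT}}_{\lambda,\tau}=\mathcal H_{\lambda,\tau}$. This proves the statement on the refined limit.

Let $\tau=(s;s-1,0)$. Formula (4.3) is compatible with setting variables to zero, so we may assume $s\geq d$. In the refined limit $\mathcal D_2$ tends to
$$F\longmapsto\operatorname{CT}\ \operatorname{Exp}[Y/w]\,F\big[Y-(1-t_4^{-1})(1-t_5^{-1})w\big].$$
By [GHT, Thm. 1.2], this operator has simple spectrum. Its eigenvectors normalised by $F[1]=1$ are the $\widetilde H_\mu(Y;t_4,t_5)$. The eigenvalue in Corollary 4.2 is $(\mathcal D_2G_\lambda)[1]$, so it has a limit too. Hence $\mathcal H_{\lambda,\tau}=\widetilde H_\mu$ for some $\mu$.

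By (5.2), the lowest coefficient of $\mathcal H_{\lambda,\tau}$ in $q$ has lexicographically leading monomial $y_0^{\lambda_0}y_1^{\lambda_1}\cdots$, coming from $m=0$. On the other hand $\widetilde H_\mu=t_5^{n(\mu)}(s_\mu+O(q))$. Thus $\mu=\lambda$. ∎

*Proof of Corollary 1.4.* Here $\tau_p=(s_p;s_p-1,0)$ and $k_1=2g-2$. We have $t_4=w^2$, $t_5=z^2$ and
$$\zeta_C(x)\longmapsto\frac{(1-zwx)^{2g}}{(1-x)(1-z^2w^2x)}.$$
The factor of a box in (1.3) becomes
$$\frac{(z^{2\ell+1}-w^{2a+1})^{2g}}{(z^{2\ell+2}-w^{2a})(z^{2\ell}-w^{2a+2})}.$$
Conjugate $\lambda$ and use $\widetilde H_{\bar\lambda}(Y;w^2,z^2)=\widetilde H_\lambda(Y;z^2,w^2)$. ∎

## 6. DT/PT correspondence

**Proposition 6.1.** *If $\tau$ is of type A, including the case $s=1$, then*
$$\widehat{\mathsf V}^{\mathsf{DT}}_{\lambda,\tau}=\widehat{\mathsf V}^{\mathsf{DT}}_{\varnothing,\tau}\cdot\widehat{\mathsf V}^{\mathsf{PT}}_{\lambda,\tau}.$$

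We realise the two vertices as the two chambers of a framed quiver, a picture familiar from the physics literature (see e.g. [KN]).

*Proof.* **Step I: the quiver.** The monomial ideal $\mathcal I_\lambda\subset\mathbb C[z_1,z_2,z_3]$ has minimal generators $f_0,\dots,f_k$ and relations $z_1^{\alpha_b}f_{b-1}=z_2^{\beta_b}f_b$. Let $\mathsf g$ and $\mathsf r$ be the characters of the generators and of the relations. Then
$$\mathsf g-\mathsf r=1-(1-t_1^{-1})(1-t_2^{-1})\sum_{v\in\lambda}t^{-v}.\tag{6.1}$$

Put $\bar\kappa=t_1t_2t_3$. For a representation $V$ of $\mu_s$, consider tuples $(B_1,B_2,B_3;I_0,\dots,I_k;J_1,\dots,J_k)$ in
$$\big((t_1+t_2+t_3)VV^*+\mathsf g^*V+\bar\kappa\,\mathsf rV^*\big)^{\mu_s}.$$
Let $\mathfrak M_V$ be the quotient stack by $GL(V)^{\mu_s}$, and $\mathfrak A_V$ the analogous stack of triples $B$. Let $M_V^+\subset\mathfrak M_V$ be the locus where the $I_a$ generate $V$ under $B$. Let $M_V^-$ be the locus where the $J_b$ generate $V^*$. Both are smooth varieties, projective over the affine quotient. The potential
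$$W=\operatorname{tr}\big(B_3[B_1,B_2]\big)+\sum_bJ_b\big(B_1^{\alpha_b}I_{b-1}-B_2^{\beta_b}I_b\big)$$
has weight $\bar\kappa$.

On the torus-fixed locus of $M_V^+$, all weights of $V$ have $t_3$-exponent at most $0$. The $J_b$ are supported in exponent $1$, so $J=0$. The fixed critical scheme therefore parametrises graded quotients of $\mathcal I_\lambda$. The grading is multiplicity free, so this scheme is a reduced set of skew plane partitions.

On the fixed locus of $M_V^-$ all exponents are at least $1$, so $I=0$. The critical equations make $V^*$ a graded quotient of $\operatorname{Ext}^1(\mathcal I_\lambda,\mathcal O)$. Equivalently, $V$ is a graded submodule of the span of the $z_1^iz_2^jz_3^{-n}$ with $(i,j)\in\lambda$ and $n\geq1$. These submodules form a reduced set of reverse plane partitions.

In both cases (6.1) gives $T-\bar\kappa T^*=\mathsf v_m^{\mu_s}$, where $T$ is the tangent space of $M^\pm_V$ at the fixed point $m$.

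**Step II: Hirzebruch genera.** For any of these spaces $\mathfrak Y$, with cotangent complex $\Omega_{\mathfrak Y}$, put
$$\widehat\chi(\mathfrak Y)=(-\hbar^{1/2})^{-\dim\mathfrak Y}\sum_{n\geq0}(-\hbar)^n\chi(\mathfrak Y,\Lambda^n\Omega_{\mathfrak Y}).$$
Invariant functions are generated by traces of words in $B$, and by words in $B$ placed between some $J_b$ and $I_a$. The cocharacter $(z,z,z^n)$, $n\gg0$, contracts all of them. So each equivariant Euler characteristic is a well-defined series.

The Koszul complex of $dW$ shows that $\widehat\chi(M_V^\pm)$ at $\hbar=\bar\kappa$ equals $\chi(\operatorname{Crit}W,\widehat{\mathcal O}^{\rm vir})$. Let $Z_\lambda^\pm$ be the generating series of the $\widehat\chi(M^\pm_V)$. By Step I and localisation, $Z^+_\lambda$ and $Z^-_\lambda$ specialise to the DT and PT vertices.

**Step III: wall-crossing.** In each chamber, the Kempf–Ness strata of $\mathfrak M_V$ are indexed by decompositions $V=V'\oplus V''$, and have centres $M^\pm_{V'}\times\mathfrak A_{V''}$. In the first chamber $V'$ is the subspace generated by $I$. In the second, $V''$ is the largest $B$-invariant subspace killed by $J$. With $\mathsf q=t_1+t_2+t_3-1$, the codimensions are
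$$c^+=\operatorname{rk}\big(\mathsf qV'^*V''+\mathsf g^*V''\big)^{\mu_s},\qquad c^-=\operatorname{rk}\big(\mathsf qV'V''^*+\mathsf rV''^*\big)^{\mu_s}.$$

Non-abelian localisation [TW, HL] expresses an Euler characteristic on $\mathfrak M_V$ as a sum over the centres. Each integrand is divided by the K-theoretic Euler class of the normal complex, expanded in one direction of the destabilising central circle.

In our case, a weight $x$ normal to the stratum contributes $(1-\hbar/x)/(1-1/x)$, expanded as $\hbar+O(x)$. A moving weight along the stratum contributes $1+O(1/x)$. All the error terms have central weights of the same strict sign. So only $\hbar^{c^\pm}$ survives on taking invariants, and
$$\widehat\chi(\mathfrak M_V)=\sum_{V'\oplus V''=V}(-\hbar^{1/2})^{\pm(c^+-c^-)}\,\widehat\chi(M^\pm_{V'})\,\widehat\chi(\mathfrak A_{V''}).$$

In type A, $\mathsf q$ is self-dual on $\mu_s$, and (6.1) restricts to $1$. Thus $c^+-c^-=\dim(V'')^{\mu_s}$, independently of $V'$ and $\lambda$. It follows that $Z_\lambda^+/Z_\lambda^-$ does not depend on $\lambda$. Since $Z^-_\varnothing=1$, we get $Z^+_\lambda=Z^+_\varnothing Z^-_\lambda$. Set $\hbar=\bar\kappa$. ∎

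*Proof of Theorem 1.5.* Suppose all points are of type A. The universal series of [Mo2] and the factors $G$ are multiplicative expressions in vertices, with the same leading terms in both theories. So Proposition 6.1 and Theorem 1.1 give the product formula.

Conversely, suppose some point has $\epsilon_1,\epsilon_2\ne0$. Consider the coefficient of $y_0/y_{-1}$ at that point, in the series divided by their leading terms. In $\widehat{\mathsf{DT}}_0$ it comes from the reduced stacky point. It is a product of nonzero brackets, hence nonzero. In degree one, a single added box at that point has weight $y_r/y_{r-1}$, with $r=-\epsilon_1$ or $r=-\epsilon_2$ for DT, and $r=1$ for PT. None of these is $0$ modulo $s$. So the coefficient vanishes in both $\widehat{\mathsf{DT}}_1$ and $\widehat{\mathsf{PT}}_1$, and the product formula fails. ∎

## References

- [AO] M. Aganagic, A. Okounkov, *Quasimap counts and Bethe eigenfunctions*, arXiv:1704.08746.
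- [BBS] K. Behrend, J. Bryan, B. Szendrői, *Motivic degree zero Donaldson–Thomas invariants*, Invent. Math. 192 (2013).
- [BBBJ] O. Ben-Bassat, C. Brav, V. Bussi, D. Joyce, *A 'Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications*, Geom. Topol. 19 (2015).
- [CDDP] W.-y. Chuang, D.-E. Diaconescu, R. Donagi, T. Pantev, *Parabolic refined invariants and Macdonald polynomials*, Comm. Math. Phys. 335 (2015).
- [CKW] C. Closset, H. Kim, B. Willett, *Seifert fibering operators for 3d N=2 theories*, JHEP (2018).
- [DL] J. Denef, F. Loeser, *Geometry on arc spaces of algebraic varieties*, European Congress of Mathematics, Vol. I (2001).
- [De] P. Descombes, *Hyperbolic localization in Donaldson–Thomas theory*, arXiv:2506.22400.
- [Di] D.-E. Diaconescu, *Moduli of ADHM sheaves and the local Donaldson–Thomas theory*, J. Geom. Phys. 62 (2012).
- [FG] B. Fantechi, L. Göttsche, *Riemann–Roch theorems and elliptic genus for virtually smooth schemes*, Geom. Topol. 14 (2010).
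- [FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz*, J. Phys. A 48 (2015), arXiv:1502.07194.
- [FKSW] B. Feigin, T. Kojima, J. Shiraishi, H. Watanabe, *The integrals of motion for the deformed Virasoro algebra*, arXiv:0705.0427.
- [Ga] E. Gansner, *The Hillman–Grassl correspondence and the enumeration of reverse plane partitions*, J. Combin. Theory Ser. A 30 (1981).
- [GHT] A. Garsia, M. Haiman, G. Tesler, *Explicit plethystic formulas for Macdonald q,t-Kostka coefficients*, Sém. Lothar. Combin. 42 (1999).
- [GLMRS] M. Graffeo, P. Lella, S. Monavari, A. Ricolfi, A. Sammartano, *The geometry of double nested Hilbert schemes of points on curves*.
- [HL] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).
- [HLRV] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties*, Duke Math. J. 160 (2011).
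- [KN] T. Kimura, G. Noshita, *Gauge origami and quiver W-algebras IV: Pandharipande–Thomas qq-characters*.
- [KLT] N. Kuhn, H. Liu, F. Thimm, *The 3-fold K-theoretic DT/PT vertex correspondence holds*, arXiv:2311.15697.
- [Li1] Y. Lin, *Moduli spaces of semistable pairs on projective Deligne–Mumford stacks*.
- [Li2] Y. Lin, *The orbifold DT/PT vertex correspondence*, arXiv:2302.02342.
- [Ma] I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962).
- [Mo1] S. Monavari, *Double nested Hilbert schemes and the local stable pairs theory of curves*, Compos. Math. 158 (2022).
- [Mo2] S. Monavari, *The refined local Donaldson–Thomas theory of curves*, arXiv:2506.14359.
- [Ne] A. Neguț, *The shuffle algebra revisited*, Int. Math. Res. Not. (2014).
- [NO] N. Nekrasov, A. Okounkov, *Membranes and sheaves*, Algebr. Geom. 3 (2016).
- [Sc] M. Schimpf, *Stable pairs on local curves and Bethe roots*, arXiv:2409.09508.
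- [Si] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in Frobenius Manifolds, Vieweg (2004).
- [TW] C. Teleman, C. Woodward, *The index formula for the moduli of G-bundles on a curve*, Ann. of Math. 170 (2009).
- [Wu] B. J. Wuebben, *Circle exchange for stable pairs on balanced local curves*, arXiv:2612.13019.
- [Zh] Z. Zhou, *Relative orbifold Donaldson–Thomas theory and the degeneration formula*, Algebr. Geom. 5 (2018).
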